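# Disordered driven cavity arrays: The exact threshold for the loss of bistability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much on-site disorder is needed to remove the bistability of a coherently pumped Jaynes-Cummings-Hubbard array in the photon-blockade regime, at large coordination number. For any distribution of qubit frequencies, the self-consistent state is unique for all pump settings and loss rates if and only if the hopping $J$ is at most the inverse of the maximum of the distribution's Hilbert transform. Gaussian disorder must have width $\sigma_\epsilon\ge0.765J$, and no distribution suffices if $\sigma_\epsilon<J/2$. We also bound the corrections to mean-field theory, uniformly in time and in the photon cutoff. For every Gaussian width below the threshold, and suitable remaining parameters, the full quantum model on a Bethe lattice of large finite degree has two distinct steady states.

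## I. Introduction

Arrays of cavities coupled to qubits realize interacting lattice models for light [1,2]. Photons escape and must be replaced, so the natural objects of study are non-equilibrium steady states. Fabrication also makes the site frequencies random [3]. It is therefore important to know which collective effects survive a given amount of disorder.

Bistability is the simplest such effect. Mean-field theory predicts it for the pumped Jaynes-Cummings-Hubbard model (JCHM) [4], but its status beyond that approximation is delicate. In related models, numerical work finds a crossover in one dimension [5] and a first-order transition in two [6]. An approximate treatment of correlations finds coexisting states when the thermodynamic limit is taken first [7]. Proofs of mean-field behavior are available for infinite-range open systems over finite times [8].

Kulaitis, Krüger, Nissen and Keeling [9] included disorder through a non-equilibrium stochastic mean-field theory (SMFT). Iterating it numerically at coordination number $z=2$, they found that Gaussian disorder of width $J/20$ spreads the phases of the cavity fields and removes the bistability. Disordered Bose-Hubbard lattices were later simulated in Ref. [10]. Inhomogeneous broadening has also been studied in optical bistability: analytically for a Lorentzian line in a ring cavity [11], numerically for particular line shapes [12,13], and for a Doppler-broadened vapor whose interaction shifts the transition frequency [14]. To our knowledge, neither a sharp criterion for general disorder nor a proof of bistability for the disordered quantum array has been given.

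In this paper we provide both. For a smooth density $p(\epsilon)$, the critical hopping in the large-$z$, photon-blockade limit is

$$
\frac1{J_*}=\max_x\ \mathrm{P}\!\!\int\frac{p(\epsilon)\,d\epsilon}{x+\epsilon}. \tag{1}
$$

This integral is familiar as the level shift in the *linear* response of a spin ensemble [15]. We show that it controls the nonlinear problem at every pump strength (Theorem 1). For Gaussian disorder we find the leading effect of loss on the threshold, and prove that two solutions can be dynamically stable whenever $J>J_*$ (Theorem 2). We then transfer these conclusions to the quantum model at finite $z$ and finite qubit-cavity coupling (Theorem 3).

Section II derives the mean-field equations with error bounds. Section III recalls the clean array and then treats disorder. Section IV lists what remains open.

## II. Mean-field theory of the open array, with error bounds

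The sites form an infinite Cayley graph of degree $z$, such as a hypercubic or Bethe lattice. Let $W_{ik}=1/z$ for neighbors and zero otherwise. In the frame rotating at the pump frequency $\omega_p=-g+\nu$, the model of Ref. [9] is

$$
\begin{aligned}
H&=\sum_i(gK_i+w_i)-J\sum_{ik}W_{ik}a_i^\dagger a_k,\qquad K_i=(a_i+\sigma_i^-)^\dagger(a_i+\sigma_i^-),\\
w_i&=(J-\nu)a_i^\dagger a_i+(\epsilon_i-\nu)\sigma_i^+\sigma_i^-+f(a_i+a_i^\dagger),
\end{aligned}\tag{2}
$$

with $J>0$. The Lindblad jump operators are $\sqrt\kappa\,a_i$ and $\sqrt\kappa\,\sigma_i^-$. The two rates are equal, as in the calculations of Ref. [9]. The $\epsilon_i$ are independent and identically distributed, with mean zero and variance $\sigma_\epsilon^2$. We write $\mathbb E$ for the disorder average.

We restrict $N_i=a_i^\dagger a_i+\sigma_i^+\sigma_i^-$ to at most $n_{\max}\ge1$. In this section, constants $C$ may depend on $J,\nu,f,\kappa$ and the disorder distribution. They never depend on $t$, $g$, $z$ or $n_{\max}$.

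The eigenvalues of $K$ are $n\pm\sqrt n$. Its kernel is spanned by the vacuum and the lower polariton $(|1,\downarrow\rangle-|0,\uparrow\rangle)/\sqrt2$. Let $\Pi$ project on this kernel, and let $\boldsymbol\tau$ be the Pauli matrices on it, extended by zero. Then

$$
a\Pi=-\sigma^-\Pi=\tau^-/\sqrt2,\qquad 1-\Pi\le2K,\qquad N(1-\Pi)\le4K. \tag{3}
$$

A disorder-dependent state is *homogeneous* if translating the disorder translates the state. It is *steady* if the time derivative of every local observable vanishes. For a homogeneous state define

$$
\mathbf S=(X,Y,Z)=\langle\boldsymbol\tau_0\rangle,\quad \alpha=\mathbb E\langle a_0\rangle,\quad \hat\phi=\sum_kW_{0k}a_k,\quad v=\mathbb E\langle(\hat\phi-\alpha)^\dagger(\hat\phi-\alpha)\rangle .
$$

Thus $v$ measures both the quantum and the disorder fluctuations of the field from the neighbors.

Put $x=J-2\nu$, $\eta=x+\epsilon_0$ and $b=2\sqrt2f$. We define an error $\mathbf e$ by writing the exact equation of motion as

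$$
\dot{\mathbf S}=\mathbf B\times\mathbf S-\kappa(X,Y,2Z+2)+\mathbf e,\qquad \mathbf B=(b-J\mathbb EX,\,-J\mathbb EY,\,\eta), \tag{4}
$$

where the dot means $d/d(t/2)$. Mean-field theory is the case $\mathbf e=0$.

**Lemma 1.** *Let $g$ be large. Suppose a homogeneous state is steady, or evolves from a state with $\langle K_i\rangle=0$. Then $\mathbb E\langle K_0\rangle\le C/g$ and $\mathbb E|\mathbf e|\le C(\sqrt v+g^{-1/2})$.*

*Proof.* Let $H_i$ be $gK_i+w_i$ plus half of each hopping term touching $i$. Put $\mathcal E=\mathbb E\langle H_0\rangle$ and $\bar K=\mathbb E\langle K_0\rangle$.

The Hamiltonian does not change $\mathcal E$. Indeed, by homogeneity, the terms of $\sum_i\mathbb E\langle[H_i,H_0]\rangle$ belonging to a site and its group inverse cancel. The losses damp the pump term at rate $\kappa/2$ and every other term of $H_0$ at rate $\kappa$. This remains true with the cutoff, because the jumps lower $N$. Hence

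$$
d\mathcal E/dt=-\kappa\mathcal E+\tfrac12\kappa f\,\mathbb E\langle a_0+a_0^\dagger\rangle .
$$

Since $N\le1+4K$, both $|\mathcal E-g\bar K|$ and the last term are at most $C(1+\bar K)$. For large $g$ it follows that $d\mathcal E/dt\le-\kappa\mathcal E/2+C$. Under either hypothesis $\mathcal E\le C$, and so $\bar K\le C/g$.

Next, $\boldsymbol\tau$ commutes with $K$ and acts only on $N\le1$. Its commutators with $a$ and $a^\dagger$, and its image under the losses, therefore have norm at most $C$. Its commutator with $w_0$ has norm at most $C(1+|\epsilon_0|)$. We make three replacements in the equation for $\mathbf S$:

1. Replace $\hat\phi$ by $\alpha$. By Cauchy-Schwarz, the average error is at most $C\sqrt v$.
2. Replace each on-site operator $O$ by $\Pi O\Pi$, and $\langle\Pi\rangle$ by 1. The errors are at most $2\|O\|\langle1-\Pi\rangle^{1/2}$ and $\langle 1-\Pi\rangle$.
3. Replace $\alpha$ by $\mathbb E\langle\tau_0^-\rangle/\sqrt2$. By Eq. (3), the change is at most $2\bar K^{1/2}$.

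The errors in steps 2 and 3 average to $O(g^{-1/2})$, since $\epsilon_0$ has finite variance. By Eq. (3), what remains is a two-level system with detuning $\eta/2$, drive $f/\sqrt2$, hopping $J/2$ and decay rate $\kappa$. This is Eq. (4) with $\mathbf e=0$. ∎

The next lemma adapts a spectral argument for random processes on trees, due to Backhausz, Szegedy and Virág [16].

**Lemma 2.** *On the Bethe lattice, start from a homogeneous product state with $\langle K_i\rangle=0$, in which the state of site $i$ depends only on $\epsilon_i$. For large $g$, $v\le C/z$ at all times.*

*Proof.* The matrix $\mathsf C_{ik}=\mathbb E\langle(a_i-\alpha)^\dagger(a_k-\alpha)\rangle$ is positive and translation invariant, and $v=(W\mathsf CW)_{00}$.

We use the Lieb-Robinson bound for Lindblad dynamics (Theorem 2 and the proof of Theorem 3 in Ref. [17], with decay function $z^{-l}(1+l)^{-2}$). At fixed $t$, it shows that dropping all terms farther than $l$ from an observable's support changes the evolved observable by an amount that decays faster than any exponential in $l$. The bound is uniform in the disorder, since on-site Hamiltonians can be removed by an interaction picture.

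Once truncated in this way, distant observables are uncorrelated and depend on independent $\epsilon_i$. Thus $\sum_k|\mathsf C_{0k}|<\infty$, and $\mathsf C$ is a bounded operator on $\ell^2$. The size of its norm plays no role.

On bounded translation-invariant operators, the $00$ matrix element is a trace. Therefore

$$
v=(\mathsf C^{1/2}W^2\mathsf C^{1/2})_{00}\le\|W\|^2\,\mathsf C_{00}.
$$

On the Bethe lattice $\|W\|^2=4(z-1)/z^2$ [18], and $\mathsf C_{00}\le1+4\bar K\le C$. ∎

We now describe the stationary solutions with $\mathbf e=0$. Let $\mathcal B=B_x-iB_y$, $B=|\mathcal B|$ and $\Gamma^2=\kappa^2+B^2/2$. Equation (4) gives

$$
X-iY=-\mathcal B\,\frac{\eta+i\kappa}{\eta^2+\Gamma^2},\qquad Z=-\frac{\eta^2+\kappa^2}{\eta^2+\Gamma^2}. \tag{5}
$$

The disorder enters through a single function, analytic in $\zeta=x+i\Gamma$:

$$
G(\zeta)=\mathbb E\frac1{\zeta+\epsilon}=R-iP,\qquad 1-JG=h+iQ. \tag{6}
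$$

Here $R=\mathbb E[\eta/(\eta^2+\Gamma^2)]$ and $P=\mathbb E[\Gamma/(\eta^2+\Gamma^2)]>0$. With $\theta=\kappa^2/\Gamma^2\in(0,1]$, self-consistency reads

$$
b=\mathcal B\,(h-i\sqrt\theta\,Q),\qquad\text{so that}\qquad b^2=\Phi\equiv B^2(h^2+\theta Q^2). \tag{7}
$$

Solutions correspond one-to-one to roots $B\ge0$ of the second equation. This is the $z\to\infty$ form of SMFT for the two-level model, in which the distribution of the neighbors' field collapses to its mean.

For a solution $\mathbf S^*(\eta)$, put $L_\eta=\mathbf B^*\times{}-\kappa\,\mathrm{diag}(1,1,2)$. We call the solution *stable* if

$$
\Delta(s)\equiv\det[1+J\chi(s)]\ne0\ \text{ for }\operatorname{Re}s\ge0,\qquad \chi(s)\mathbf u=\mathbb E\big[(s-L_\eta)^{-1}(\mathbf u\times\mathbf S^*)\big]_\perp, \tag{8}
$$

where $\mathbf u$ is a transverse vector.

**Lemma 3.** *Let $\mathbf S^*$ be stable. If Eq. (4) is started at $\mathbf S^*$ and $r=\sup_t\mathbb E|\mathbf e|$ is small enough, then $\mathbb E|\mathbf S-\mathbf S^*|\le Cr$ for all time.*

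*Proof.* We use the rescaled time of Eq. (4). Put $\boldsymbol\delta=\mathbf S-\mathbf S^*$ and $\mathbf u=-J\mathbb E\boldsymbol\delta_\perp$. Then

$$
\dot{\boldsymbol\delta}=L_\eta\boldsymbol\delta+\mathbf u\times\mathbf S^*+\mathbf n,\qquad \mathbf n=\mathbf u\times\boldsymbol\delta+\mathbf e,
$$

and $\|e^{tL_\eta}\|\le e^{-\kappa t}$. Integrating and averaging gives a convolution equation for $\mathbf u$. Its kernel is integrable, with Laplace transform $J\chi$.

By the Paley-Wiener theorem [19], such an equation has an integrable resolvent exactly when Eq. (8) holds. Hence $\sup|\mathbf u|\le C\sup\mathbb E|\mathbf n|$ on any interval $[0,t]$. The continuous function $d(t)=\sup_{[0,t]}\mathbb E|\boldsymbol\delta|$ therefore satisfies $d\le C(d^2+r)$, with $d(0)=0$. For small $r$ it cannot reach $2Cr$. ∎

## III. Application to bistability in the pumped JCHM

### A. The clean array

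Without disorder, Eq. (7) is a cubic in $B^2$. Minimizing the critical hopping of Ref. [9] over the pump strength shows that three solutions are possible when $J>4\kappa$. This is the usual condition for mirrorless optical bistability [20]. In a clean array, then, any hopping suffices if the loss is weak enough.

### B. Effects of disorder

For any distribution, with or without finite moments, define

$$
1/J_*=\sup_{x\in\mathbb R,\ \Gamma>0}R(x,\Gamma).
$$

Since $R$ is harmonic, this reduces to Eq. (1) for a smooth, rapidly decaying density.

**Theorem 1.** *(a) If $J\le J_*$, Eq. (7) has exactly one solution for every $\kappa>0$, every pump strength and every pump frequency.*

*(b) If $J>J_*$, there is a pump frequency at which, for all small $\kappa$, it has at least three solutions over an interval of pump strengths.*

*Proof.* Differentiating Eq. (7), with subscripts denoting partial derivatives, gives

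$$
\Phi'\equiv\frac{d\Phi}{d(B^2)}=h^2+\theta^2Q^2+(1-\theta)\,\Gamma\,(hh_\Gamma+\theta QQ_\Gamma). \tag{9}
$$

(a) If $J\le J_*$, then $h$ is a nonnegative harmonic function on the half-plane $\Gamma>0$. It therefore obeys Harnack's inequality $\Gamma|\nabla h|\le h$. To see this, write $h$ as a positive superposition of $\Gamma$ and Poisson kernels, each of which satisfies the inequality with equality.

The Cauchy-Riemann equations give $Q_\Gamma=h_x$. Put $A^2=h^2+\theta^2Q^2>0$. By Cauchy-Schwarz,

$$
\Gamma|hh_\Gamma+\theta QQ_\Gamma|\le A\,\Gamma|\nabla h|\le Ah\le A^2 .
$$

Hence $\Phi'\ge\theta A^2>0$, and $\Phi$ increases strictly from $0$ to $\infty$.

(b) If $J>J_*$, then $h(x,\Gamma_1)<0$ at some point. As $h\to1$ for $\Gamma\to\infty$, there is $\Gamma_2>\Gamma_1$ with $h(x,\Gamma_2)=0$. Using $Q\le J/\Gamma$,

$$
\Phi|_{\Gamma_1}\ge2(\Gamma_1^2-\kappa^2)\,h(x,\Gamma_1)^2,\qquad \Phi|_{\Gamma_2}\le2\kappa^2J^2/\Gamma_2^2 .
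$$

For small $\kappa$ the first value exceeds the second. Every $b^2$ between them is attained at least three times. ∎

For Gaussian disorder, $R(x,0)=(\sqrt2/\sigma_\epsilon)D(x/\sqrt2\sigma_\epsilon)$, where $D$ is Dawson's function. It obeys $D'(y)=1-2yD(y)$ and has a single maximum, at $y=0.9241\ldots$ Thus $R(x,0)$ peaks at $x_*=1.3069\ldots\sigma_\epsilon$ with height $1/x_*$, and

$$
J_*=1.3069\ldots\,\sigma_\epsilon .
$$

A Lorentzian has $J_*$ equal to twice its half-width. A box distribution has $J_*=0$, because $R$ diverges at its edge. The shape of the distribution therefore matters greatly, but the variance limits what any shape can do.

**Corollary.** *Every distribution with mean zero and variance $\sigma_\epsilon^2>0$ has $J_*\le2\sigma_\epsilon$. Equality holds exactly when $\epsilon=\sigma_\epsilon(1-t)$, where $t$ has the Marchenko-Pastur density $\sqrt{(4-t)/t}/2\pi$ on $(0,4)$.*

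*Proof.* Take $J=J_*>0$ and set

$$
G_1=\frac{1-(1-JG)^2}{2J}=G-\frac J2G^2 .
$$

Then $\operatorname{Im}G_1=-hQ/J\le0$ in the upper half-plane. Along the imaginary axis,

$$
G_1=\frac1\zeta-\frac{J}{2\zeta^2}+\frac{\sigma_\epsilon^2}{\zeta^3}+o(|\zeta|^{-3}).
$$

By the Hamburger-Nevanlinna theorem [21], these two facts make $G_1$ the Cauchy transform of a probability measure with mean $-J/2$ and second moment $\sigma_\epsilon^2$. Hence $\sigma_\epsilon^2\ge J^2/4$.

Equality forces a point mass, which means $(1-JG)^2=(\zeta-3J/2)/(\zeta+J/2)$. Stieltjes inversion gives the stated density. Conversely, this $G$ has $h\ge0$ at $J=2\sigma_\epsilon$. ∎

We can also treat the parameters of Ref. [9] directly. In units of $10^{-3}g$ they are $J=40$, $\kappa=5$, $\sigma_\epsilon=2$ and $b^2=200$.

The function $(\eta+i\kappa)/(\eta^2+\Gamma^2)$ is a convex combination of $1/(\eta\pm i\Gamma)$, so its second derivative is at most $2/\Gamma^3$ in modulus. Disorder therefore changes $|h-i\sqrt\theta Q|$ by at most $J\sigma_\epsilon^2/\Gamma^3$. At $x=10$ this gives:

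| $B^2$ | clean value of $\lvert h-i\sqrt\theta Q\rvert$ | largest change | bound |
|---|---|---|---|
| 128 | 1.538 | 0.191 | $\Phi>230$ |
| 640 | 0.461 | 0.025 | $\Phi<152$ |

Equation (7) thus keeps at least three solutions for *every* distribution with that variance. The loss of bistability reported at $z=2$ does not carry over to the large-$z$ two-level equations.

### C. Onset and stability at weak loss

In this subsection the disorder is Gaussian. Then $G$ is entire, and $G$ and $G'$ are bounded on $\Gamma\ge0$, where also $Q>0$. Constants are now independent of $\kappa$.

Suppose that, as $\kappa\to0$, we approach a point $(x_0,0)$ with $x_0>0$ at which $h$ vanishes. Let $c$, $Q_0$ and $Q_1$ be the values there of $h_\Gamma$, $Q$ and $Q_\Gamma=h_x$. Then $Q_0=\pi Jp(x_0)$ and $c=-Q_x=Q_0x_0/\sigma_\epsilon^2>0$. Setting $\Gamma=\kappa^{2/3}y$ and $h(x,0)=-\kappa^{2/3}d$ in Eq. (9) gives

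$$
\kappa^{-4/3}\Phi'\to\Psi(y)=(cy-d)(2cy-d)+\frac{Q_0^2}{y^4}+\frac{Q_0Q_1}{y}, \tag{10}
$$

uniformly on compact sets of $y>0$.

**Proposition.** *Let $J_c(\kappa)$ be the infimum of the hoppings for which Eq. (7) has several solutions at some pump setting. As $\kappa\to0$,*

$$
J_c(\kappa)=J_*+\big(C_0+o(1)\big)\,\sigma_\epsilon^{1/3}\kappa^{2/3},\qquad C_0\approx1.77. \tag{11}
$$

*Proof.* Write $J=J_*(1+\delta)$ with $0\le\delta=O(\kappa^{2/3})$, and consider points where $\Phi'<0$. We first show that they lie in the scaling region of Eq. (10). Put $\tilde h=h+(1-\theta)\Gamma h_\Gamma$, so that

$$
\Phi'=h\tilde h+\theta^2Q^2+\theta(1-\theta)\Gamma QQ_\Gamma .
$$

The last term is $O(\kappa)$ everywhere. The function $\tilde h$ is a convex combination of $h$ and $\partial_\Gamma(\Gamma h)$. These are averages of $h(x-t,0)$ against the Poisson kernel and against $2\Gamma t^2/\pi(t^2+\Gamma^2)^2$, respectively, and both tend to 1 at infinity. At $J=J_*$ they are therefore bounded away from zero outside any neighborhood of $(x_*,0)$. Hence the points with $\Phi'<0$ converge to $(x_*,0)$.

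Near that point put $r=\Gamma+(x-x_*)^2$. Both $h+\delta$ and $\tilde h+\delta$ lie between positive multiples of $r$, and $Q_\Gamma^2\le Cr$. It follows that

$$
0>\Phi'\ge h\tilde h+\tfrac12\theta^2Q^2-Cr^3 .
$$

This forces first $r=O(\delta)$ and then $\theta=O(\delta)$. So $y$ is bounded above and below, and Eq. (10) applies with $x_0=x_*$ and $Q_1=0$. Moreover $d\le\delta\kappa^{-2/3}$, with equality at $x=x_*$.

Put $cy=td$. Then $\Psi$ is negative somewhere exactly when $d>0$ and $m_0d^6>Q_0^2c^4$, where $m_0=\max_t t^4(1-t)(2t-1)$. The maximum lies at $t=(15+\sqrt{33})/24$, and $m_0\approx0.05517$. Hence

$$
J_c-J_*\sim J_*\,(Q_0^2c^4/m_0)^{1/6}\,\kappa^{2/3}.
$$

Inserting $Q_0\approx0.6973$ and $c\approx0.9113/\sigma_\epsilon$ gives Eq. (11). ∎

Several solutions do not by themselves imply bistability, since a branch with $\Phi'>0$ could have an oscillatory instability. We now exclude this for a pair of solutions.

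**Theorem 2.** *For Gaussian disorder, any $J>J_*$ and all sufficiently small $\kappa$, there are $f$ and $\nu$ for which Eq. (7) has two distinct stable solutions.*

*Proof.* Choose units with $J=1$.

*Choice of solutions.* Let $x_0$ be the largest zero of $h(\cdot,0)$. Since $h(\cdot,0)$ changes sign there, any $d>0$ in Eq. (10) can be realized by tuning $x$. Fix $d$ so large that $\Psi(3d/4c)<0$.

The primitive of $y\Psi(y)$ then runs from $-\infty$ to $+\infty$ and is not monotonic. It therefore takes some value at two points where $\Psi>0$. Up to an additive constant and a positive factor, $\Phi$ converges to this primitive locally in $C^1$. For small $\kappa$ we obtain two solutions with the same $b$, each satisfying

$$
\Gamma\asymp\kappa^{2/3},\qquad h=O(\Gamma),\qquad\Phi'>0 .
$$

We show that any such solution is stable.

*The determinant.* Rotate the axes so that $\mathcal B=B$. Put

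$$
s_1=s+\kappa,\quad s_2=s+2\kappa,\quad s_3=s_1+B^2/s_2,\quad m=ss_2,\quad\mu=\kappa^2-\kappa B^2/s_2 .
$$

Let $\beta^2=s_1s_3=m+\mu+B^2$, with $\operatorname{Re}\beta>0$. The linearized Bloch equations are

$$
\begin{aligned}
s_1\delta X+\eta\,\delta Y&=Zu_y,\\
s_1\delta Y-\eta\,\delta X+B\,\delta Z&=-Zu_x,\\
s_2\delta Z-B\,\delta Y&=Yu_x-Xu_y .
\end{aligned}
$$

Solving them with Eq. (5) gives

$$
\chi=\mathbb E\,\frac1{(\eta^2+\beta^2)(\eta^2+\Gamma^2)}
\begin{pmatrix}-\eta(\eta^2+\mu)&-(s_1\eta^2+s_3\kappa^2)\\ s_1(\eta^2+\mu)&-\eta(\eta^2+\mu+B^2)\end{pmatrix}.
$$

Define $M_k=\mathbb E\big[\eta^k/(\eta^2+\beta^2)(\eta^2+\Gamma^2)\big]$. Then $\Delta=U_1U_2+V_1V_2$, where

$$
\begin{aligned}
U_1&=h+mM_1,& V_1&=\kappa^2P(\Gamma)/\Gamma+mM_2,\\
U_2&=h+(m+B^2)M_1,& V_2&=M_2+\mu M_0 .
\end{aligned}\tag{12}
$$

At $s=0$, the matrix $1+\chi$ is the Jacobian of the map $\mathcal B\mapsto b$ in Eq. (7). Hence $\Delta(0)=\Phi'>0$.

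At fixed $x$, continue $R$ and $P$ from $\Gamma$ to complex $\beta$:

$$
R(\beta)=\int_0^\infty e^{-\beta t-\sigma_\epsilon^2t^2/2}\sin xt\,dt,\qquad P(\beta)=\int_0^\infty e^{-\beta t-\sigma_\epsilon^2t^2/2}\cos xt\,dt .
$$

The divided difference $[P]=(P(\beta)-P(\Gamma))/(\beta-\Gamma)$ is bounded for $\operatorname{Re}\beta\ge0$, and so is $[R]$. Partial fractions give

$$
M_0=\frac{P(\Gamma)-\Gamma[P]}{\beta\Gamma(\beta+\Gamma)},\qquad M_1=-\frac{[R]}{\beta+\Gamma},\qquad M_2=\frac{P(\Gamma)+\beta[P]}{\beta+\Gamma}. \tag{13}
$$

Fix a large $T$ and a small $s_0$, and let $\kappa\to0$, so that $P(\Gamma)\to Q_0$. We cover $\operatorname{Re}s\ge0$ by three regions.

*Region 1: $|s|\le T\kappa$.* Put $s=\kappa\hat s$ and $\rho=\sqrt{2(\hat s+1)/(\hat s+2)}$. Then $\beta/\Gamma\to\rho$ and $\mu/\Gamma^2\to\rho^2-2$, while $U_1U_2=O(\Gamma^2)=o(\theta)$. Equations (12) and (13) give

$$
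\frac\Delta\theta\to Q_0^2\,\frac{[(\hat s+1)^2+\rho]\,(\rho-1)(\rho+2)}{\rho(1+\rho)^2},
$$

locally uniformly on $\operatorname{Re}\hat s>-1$. The square bracket cannot vanish: both of its terms have imaginary parts with the sign of $\operatorname{Im}\hat s$, and both are positive on the real axis. The only zero of the limit is thus a simple one at $\hat s=0$, where the derivative is positive.

By Hurwitz's theorem, $\Delta$ has exactly one zero in a neighborhood of this region. That zero is real by conjugation symmetry. It is negative because $\Delta(0)>0$.

*Region 2: $T\kappa\le|s|\le s_0$.* Since $|\beta^2-s_1^2|\le2\Gamma^2$, we have $\Lambda\equiv|\beta+\Gamma|\asymp|s|+\Gamma$. Also $|m|\asymp|s|^2$. The ratio $\mu/\beta\Gamma$ is small throughout:

- If $|s|\le\Gamma/2$, then $|\beta|\ge\Gamma$, so $|\mu/\beta\Gamma|\le\theta+2/T$.
- If $|s|\ge\Gamma/2$, then $|\mu|\le5\kappa\Gamma$ and $|\beta|^2\ge|s_1|\operatorname{Re}s_3\ge\kappa\Gamma/2$. Hence $|\mu/\beta\Gamma|\le5\sqrt{2\kappa/\Gamma}$.

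The first term of $V_1$ is smaller than the second by a factor $O(1/T)$. For large $T$ and small $s_0$, Eq. (13) therefore gives

$$
|V_1V_2|\ge\frac{|s|^2}{C\Lambda^2},\qquad |U_1|\le C\Big(\Gamma+\frac{|s|^2}\Lambda\Big),\qquad|U_2|\le C\Lambda,
$$

with $C$ independent of $T$ and $s_0$. Consequently

$$
\left|\frac{U_1U_2}{V_1V_2}\right|\le C\Big(\frac{\Gamma\Lambda^3}{|s|^2}+\Lambda^2\Big)\le C\Big(\frac{\Gamma^4}{\kappa^2}+\Gamma^2+s_0^2\Big).
$$

Since $\Gamma^4/\kappa^2\asymp\kappa^{2/3}$, this ratio is less than 1, and $\Delta\neq0$.

*Region 3: $|s|\ge s_0$.* Here $\beta-s\to0$ uniformly. The quantities $U_{1,2}-1+R(s)$, $V_1/s-P(s)$ and $sV_2-P(s)$ all tend uniformly to zero. Hence

$$
\Delta(s)-\Big(1-\mathbb E\frac1{\eta+is}\Big)\Big(1-\mathbb E\frac1{\eta-is}\Big)\to0 .
$$

Each factor tends to 1 at infinity. Each has a nonzero imaginary part, because $Q>0$ on the closed half-plane. Their product is therefore bounded away from zero, uniformly for $x$ near $x_0$.

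Thus Eq. (8) holds in all three regions. ∎

### D. Steady states of the quantum array

We now return to the Hamiltonian (2), with no decoupling of the sites and no two-level approximation.

**Theorem 3.** *(a) Let the disorder be Gaussian, with $J>J_*$. Fix $\kappa,f,\nu$ as in Theorem 2, with stable solutions $\mathbf S^\pm$. There are $z_0$, $g_0$ and $C$ such that the following holds for all $z\ge z_0$, $g\ge g_0$ and $n_{\max}\ge1$. The JCHM on the Bethe lattice has two homogeneous steady states, distinct for almost every disorder realization, which satisfy*

$$
\mathbb E|\mathbf S-\mathbf S^\pm(\eta)|+\sqrt v\le C\,(z^{-1/2}+g^{-1/2}). \tag{14}
$$

*The same bound holds at all times for the evolutions started from the product states with Bloch vectors $\mathbf S^\pm(x+\epsilon_i)$.*

*(b) Let the disorder have finite variance, with $J\le J_*$. Fix any $\kappa>0$, $f$ and $\nu$, and let $\mathbf S^*$ be the unique solution of Eq. (7). For large $g$, every homogeneous steady state on any Cayley graph satisfies*

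$$
\mathbb E|\mathbf S-\mathbf S^*(\eta)|\le C\,(\sqrt v+g^{-1/2}),
$$

*with $C$ independent of the graph, $g$ and $n_{\max}$.*

*Proof.* (a) For the two product initial states, Lemmas 1 and 2 give $\mathbb E|\mathbf e|\le C(z^{-1/2}+g^{-1/2})$ at all times. Lemma 3 then gives Eq. (14) at all times.

Average each evolution over $[0,t]$. Choose a sequence $t\to\infty$ along which all local expectations converge weakly in $L^2$ as functions of the disorder. The limit is a homogeneous state.

The generator applied to a local observable is a finite sum of local observables, with coefficients in $L^2$. Its time-averaged expectation is $O(1/t)$, so the limit is steady. The bound on $\mathbf S$ passes to the limit by convexity. The bound on $v$ passes to the limit after centering $\hat\phi$ at the fixed mean-field value of $\alpha$.

The two solutions have different $\mathcal B$, and hence different $\mathbb E\mathbf S^\pm$. For large $z$ and $g$ the two states therefore differ with positive probability. The event that they differ is translation invariant, so by ergodicity it has probability one.

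(b) Let $\mathcal B$ be the field in Eq. (4) for the given state, and let $\mathbf S_{\mathcal B}$ be given by Eq. (5). Since $\|L_\eta^{-1}\|\le1/\kappa$ for any field, stationarity gives $|\mathbf S-\mathbf S_{\mathcal B}|\le|\mathbf e|/\kappa$. Averaging,

$$
|b-\mathcal B(h-i\sqrt\theta Q)|\le J\,\mathbb E|\mathbf e|/\kappa .
$$

By the proof of Theorem 1(a), the map $\mathcal B\mapsto\mathcal B(h-i\sqrt\theta Q)$ is a bijection of the plane with Jacobian $\Phi'>0$. Its inverse is thus Lipschitz on bounded sets. As $|\mathcal B|\le|b|+J$, we get $|\mathcal B-\mathcal B^*|\le C\,\mathbb E|\mathbf e|$. Finally $|\mathbf S_{\mathcal B}-\mathbf S^*|\le|\mathcal B-\mathcal B^*|/\kappa$, and Lemma 1 completes the proof. ∎

Theorem 3 also controls the phase spreading observed in Ref. [9]. Up to the same mean error, the cavity field on a site with detuning $\eta$ is

$$
\langle a\rangle=-\frac{\mathcal B}{2\sqrt2}\,\frac{\eta+i\kappa}{\eta^2+\Gamma^2}.
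$$

The phase of this expression is a common constant plus $\arg(\eta+i\kappa)$. Its spread is independent of the pump strength and is the same on both branches. Phase disorder and bistability can therefore coexist.

## IV. Conclusions and open questions

At large coordination number in the blockade regime, the disorder needed to remove bistability is fixed by one number, the maximum of the Hilbert transform of its distribution. Removing it for all pump settings and losses takes a standard deviation of at least $J/2$, and $0.765J$ in the Gaussian case. The Gaussian threshold is also sharp for the quantum model on the Bethe lattice, among homogeneous steady states whose field fluctuations vanish as $z,g\to\infty$.

These results have limits. The values of $z_0$ and $g_0$ depend on $\kappa$ and have not been estimated, so we make no claim about $z=2$. The stable pair in Theorem 2 lies near the onset of bistability, and we have not mapped the full stable region. Theorem 3(b) does not exclude oscillating states or steady states with large $v$. Lemma 1 uses equal photon and qubit loss rates.

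The main open question concerns Euclidean lattices, where $\|W\|=1$ and the argument of Lemma 2 gives no small parameter. Droplets of one state can then grow inside the other, and bistability may give way to a first-order transition. It would be interesting to know whether, in high dimension, Eq. (1) still gives the disorder strength at which that transition disappears.
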